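# Six-dimensional supermultiplets with irreducible twist, and syzygies of homogeneous bundles on Segre varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahner, Noja, Saberi and Walcher classified the six-dimensional $\mathcal N=(1,0)$ multiplets that come from line bundles on the nilpotence variety $\mathbb P^1\times\mathbb P^3$. We extend the classification to irreducible homogeneous bundles of every rank. We characterize the resulting multiplets by their holomorphic twists and give one cancellation-free formula for their component fields. We also determine the equivariant syzygies of every irreducible homogeneous bundle on every Segre variety $\mathbb P^{m-1}\times\mathbb P^{n-1}$.

## 1. Setting and previous results

Let $U,V$ be complex vector spaces of dimensions $m,n\ge2$, with bases $u_i$ and $x_j$. Put $G=SL(U)\times SL(V)$ and $R=\operatorname{Sym}(U\otimes V)=\mathbb C[\lambda_{ij}]$. Let $I$ be the ideal of $2\times2$ minors, so that $Y=\operatorname{Proj}R/I=\mathbb P^{m-1}\times\mathbb P^{n-1}$. For a graded $R$-module $M$, write
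$$K_{p,q}(M)=\operatorname{Tor}^R_p(M,\mathbb C)_{p+q}.$$
This is the cohomology of the Koszul complex at $\Lambda^p(U\otimes V)\otimes M_q$.

### Multiplets

Take $(m,n)=(2,4)$. The $\mathcal N=(1,0)$ supertranslation algebra $\mathfrak t$ has $\mathfrak t_1^*=U\otimes V$ and $\mathfrak t_2^*=\Lambda^2V$. Its cochain algebra is $C=R\otimes\Lambda[v^\mu]$, where the $dv^\mu=\Gamma^\mu(\lambda,\lambda)$ are the six minors.

Let $\theta$ denote the odd coordinates of superspace. The generators $\lambda,v,\theta$ have (degree, weight) equal to $(0,1),(-1,2),(-1,1)$. *Ghost number* is degree plus weight.

A *$C$-module* will mean a weight-graded dg $C$-module $N$ with a compatible rational $G$-action and with $H(N)$ finitely generated over $R$. After truncation we may assume that $N$ is bounded in degree. Its pure spinor multiplet is
$$A(N)=C^\infty(\mathbb R^6)\otimes\Lambda[\theta]\otimes N,\qquad \mathcal D=d_N+\lambda\cdot\partial_\theta+\big(v^\mu-\Gamma^\mu(\lambda,\theta)\big)\partial_\mu .$$
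A supercharge $Q$ acts by $\rho(Q)=Q\cdot\partial_\theta+\Gamma^\mu(Q,\theta)\partial_\mu$.

By [EHS, Theorem 4.3], $A$ is an equivalence between equivariant modules over $C$ and multiplets. Its inverse takes derived $\mathfrak t$-invariants. As in [HNSW], we therefore classify multiplets through their modules, and "multiplet" means $A(N)$ with $N$ as above.

Graded equivariant $R/I$-modules are the $C$-modules concentrated in degree zero. For such a module $M$, the component fields of ghost number $q$ and order $p$ in $\theta$ take values in $K_{p,q}(M)$ [HNSW, §2]. If $M$ is an irreducible $G$-module on which $\lambda$ acts by zero, then $A(M)$ is a *free superfield*.

### The best previous results

* **Classification.** The main theorem of [HNSW] classifies the multiplets whose derived invariants are $\Gamma_*(\mathcal E)=\bigoplus_dH^0(\mathcal E(d))$ for a line bundle $\mathcal E$, and lists their fields. In higher rank, that paper treats the individual bundles in the normal and conormal sequences.
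* **Twists.** Saberi and Williams [SW] treat the multiplet of the structure sheaf. The bundles $\mathcal O(r,0)$, $r\ge0$, are treated in [HNSW], and conformal supergravity multiplets in [HRSW]. Both [HNSW] and [EHS] state, without a detailed proof, that the twist of a general multiplet is governed by the stalk of its sheaf.
* **Syzygies.** Lascoux [La] resolved $R/I$. Reiner–Roberts [RR] and Netay [Ne] treated line bundles on $Y$. The Kempf–Lascoux–Weyman method [We, Chapters 5–6] resolves the modules $M(\alpha,\beta)$ below when $\alpha=0$ or $\beta=0$. Actions of $\mathfrak{gl}(m|n)$ on syzygies go back to Pragacz–Weyman and Akin–Weyman [AW]. They were used for invariant ideals in [RW, Hu], and I borrow that idea in §5.

I know of no earlier result covering all irreducible homogeneous bundles, even on $\mathbb P^1\times\mathbb P^3$.

## 2. New results

For weakly decreasing $\alpha\in\mathbb Z^m$ and $\beta\in\mathbb Z^n$, let
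$$\mathcal E_{\alpha,\beta}=(S_{(\alpha_2,\dots,\alpha_m)}\mathcal R_U)(\alpha_1)\boxtimes(S_{(\beta_2,\dots,\beta_n)}\mathcal R_V)(\beta_1).$$
Here $S$ denotes a Schur functor, and $\mathcal R_U,\mathcal R_V$ are the bundles $\Omega^1(1)$ on the two factors. Define the *Cartan module*
$$M(\alpha,\beta)=\bigoplus_{d\ge0}H^0(\mathcal E_{\alpha,\beta}(d))=\bigoplus_{d\ge0}S_{\alpha+d\epsilon_1}U\otimes S_{\beta+d\epsilon_1}V,$$
where $\epsilon_1=(1,0,\dots,0)$. The second equality is the Borel–Weil theorem.

**Lemma 1.** Let $\mathcal E$ be an irreducible homogeneous bundle on $Y$. Every nonzero graded equivariant submodule of $\Gamma_*(\mathcal E)$, including $\Gamma_*(\mathcal E)$ itself, is a shift of a Cartan module.

*Proof.* By Borel–Weil, $H^0(\mathcal E(d))$ is nonzero exactly when $\mathcal E(d)$ is some $\mathcal E_{\alpha,\beta}$, and it is then irreducible. Multiplication by $\lambda_{11}$ is injective on sections. So each nonzero graded piece generates all later ones. ∎

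For $(m,n)=(2,4)$ and integers $r,a,b,c\ge0$, put
$$M[r|a,b,c]=M\big((r,0),(a+b+c,\,b+c,\,c,\,0)\big).$$
Its lowest piece has Dynkin labels $[r|a,b,c]$. Write $A[r|a,b,c]$ for its multiplet.

A holomorphic twist is *irreducible* if it is equivalent to the Dolbeault complex of $\mathbb C^3$ with values in an irreducible representation of the twisted rotation group, placed in a single degree. Section 4.1 gives the details. Let $T$ and $\omega$ be the tangent and canonical bundles of $\mathbb C^3$.

**Theorem A (classification).** Let $N$ be a $C$-module.

1. The holomorphic twist of $A[r|a,b,c]$ is
$$\Big(\Omega^{0,\bullet}\big(\mathbb C^3,\ S_{(b+c,c,0)}T\otimes\omega^{(r-a+c)/2}\big)[r],\ \bar\partial\Big).$$
2. $A(N)$ has irreducible twist if and only if $N$ has a submodule $N'$, quasi-isomorphic to a shift of some $M[r|a,b,c]$, with $H(N/N')$ finite-dimensional. In that case $A(N/N')$ is, up to quasi-isomorphism, a finite iterated extension of free superfields.
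3. Suppose $H(N)$ has no nonzero finite-dimensional submodule. Then $A(N)$ has irreducible twist if and only if $N$ is quasi-isomorphic to a shift of some $M[r|a,b,c]$. The four labels are unique.
4. Up to quasi-isomorphism and shifts, every multiplet is a finite iterated extension of free superfields and multiplets $A[r|a,b,c]$.

The line bundle classification of [HNSW] is the subfamily $b=c=0$, $ra=0$.

To describe the fields, let $m=2$ and let $n$ be arbitrary. Call $k\in\{0,1\}\times\{0,1,2\}^{n-1}$ *admissible* if $\beta+k$ is weakly decreasing. Put $|k|=\sum_jk_j$ and
$$s_t(k)=\#\{j:\beta_j=t,\ k_j=1\},\qquad h(k)=s_{\beta_1}(k),\qquad X_k=\bigotimes_{t<\beta_1}S^{s_t(k)}U .$$

**Theorem B (component fields).** For $M=M((r,0),\beta)$ there are isomorphisms of $G$-modules
$$K_{p,0}(M)\cong\bigoplus_{|k|=p,\ h(k)\le r}S^{\,r-h(k)}U\otimes X_k\otimes S_{\beta+k}V,$$
$$K_{p,1}(M)\cong\bigoplus_{|k|=p+1,\ h(k)\ge r+2}S^{\,h(k)-r-2}U\otimes X_k\otimes S_{\beta+k}V,$$
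where the sums run over admissible $k$. All other $K_{p,q}(M)$ vanish.

**Corollary.** The multiplet $A[r|a,b,c]$ has component fields in two ghost numbers exactly for the labels
$$[0|0,b,c],\qquad[1|0,0,c],\qquad[2|0,0,0].$$
In all other cases its component multiplet is strict and has zero differential, so supersymmetry closes off shell. It then consists of the superfields with values in $[r|a,b,c]$ whose odd covariant derivative has no component in $[r+1|a+1,b,c]$.

For general $m,n$ we use the Lie superalgebra
$$\mathfrak g=\mathfrak{gl}(U|V^*)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1,\qquad \mathfrak g_1=U\otimes V.$$
A pair $\nu=(\sigma,\tau)\in\mathbb Z^m\times\mathbb Z^n$ of weakly decreasing sequences has a Kac module $\Delta(\nu)=\Lambda\mathfrak g_{-1}\otimes S_\sigma U\otimes S_\tau V$. Let $\mathcal L(\nu)$ be its simple quotient. We ignore parity shifts.

Following [BS], attach to $\nu$ the two sets $\{\sigma_i+1-i\}$ and $\{\tau_j+1-j+n-m\}$. Label an integer by $\vee$ if it lies in both, $\times$ if only in the first, $\circ$ if only in the second, and $\wedge$ if in neither. Going through the $\vee$'s from right to left, join each by a *cup* to the first unused $\wedge$ on its right. Write $\nu\subset\kappa$ if the labels of $\kappa$ arise from those of $\nu$ by interchanging the two ends of some set of cups of $\nu$.

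Adding a constant to all entries of $\alpha$ only tensors $M(\alpha,\beta)$ with a power of $\det U$. So the normalization in the next theorem loses no generality.

**Theorem C (all Segre varieties).** Normalize $\alpha_1=\beta_1+n-m$. For $q\ge0$ put $\kappa_q=(\alpha+q\epsilon_1,\beta+q\epsilon_1)$ and $i_q=\alpha_1+q$. The $\mathfrak g_0$-action on
$$\det(U\otimes V)^{-1}\otimes\bigoplus_pK_{p,q}(M(\alpha,\beta))$$
extends to $\mathfrak g$. The composition factors, each of multiplicity one, are the $\mathcal L(\nu)$ such that

* $\nu\subset\kappa_q$;
* $\nu$ has label $\wedge$ at $i_q$;
* if $q\ge1$, then $\nu$ also has label $\wedge$ at $i_q-1$.

The characters of the $\mathcal L(\nu)$ are known by work of Serganova and Brundan [Br]. The centre of $GL(V)$ acts on $K_{p,q}$ with weight $|\beta|+p+q$, which recovers $p$. So Theorem C and Lemma 1 determine every equivariant Betti number of $\Gamma_*(\mathcal E)$ for every irreducible homogeneous $\mathcal E$.

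For $(m,n)=(2\mathcal N,4)$, rank-one supercharges square to zero in the $(\mathcal N,0)$ algebra. Theorem C therefore also gives the fields of the corresponding multiplets with extended supersymmetry.

## 3. Proof of Theorem B

We use the following result of Parthasarathy, Ranga Rao and Varadarajan [PRV]. Let $e_j$ be the simple raising operator $x_{j+1}\mapsto x_j$.

> Let $E$ be a finite-dimensional rational $GL(V)$-module, $\gamma$ a dominant weight, and $y\in S_\tau V$ a highest weight vector. Taking the coefficient of $y$ identifies the highest weight vectors of weight $\gamma$ in $E\otimes S_\tau V$ with the vectors of weight $\gamma-\tau$ in $E$ that are killed by every $e_j^{\tau_j-\tau_{j+1}+1}$.

Put $\beta^d=\beta+d\epsilon_1$. Choose a highest weight vector $y_0\in S_\beta V$. Then $y_d=x_1^dy_0$ is a highest weight vector of $S_{\beta^d}V$.

Fix a dominant weight $\gamma$. Let $D^d$ be the space of $GL(V)$-highest weight vectors of weight $\gamma$ in
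$$\Lambda(U\otimes V)\otimes M_d=\Lambda(U\otimes V)\otimes S^{r+d}U\otimes S_{\beta^d}V.$$
The Koszul differential makes $D^\bullet$ a complex of $SL(U)$-modules. Its $q$-th cohomology is the multiplicity space of $S_\gamma V$ in $\bigoplus_pK_{p,q}(M)$.

**Step 1: the terms.** Put $l=\gamma-\beta^d$ and $g_j=\beta^d_j-\beta^d_{j+1}\ge0$. The weight space of weight $l$ in $\Lambda(U\otimes V)$ is
$$\Lambda^{l_1}U\otimes\dots\otimes\Lambda^{l_n}U.$$
The operator $e_j^{g_j+1}$ raises $l_j$ and lowers $l_{j+1}$, each by $g_j+1$. Since $\dim U=2$, it can be nonzero only if $l_j+g_j\le1$ and $l_{j+1}\ge g_j+1$. Dominance of $\gamma$ gives $l_j+g_j\ge l_{j+1}$. These three inequalities force
$$g_j=0,\qquad l_j=l_{j+1}=1. \tag{1}$$
When (1) holds, $e_j$ is the wedge map $U\otimes U\to\Lambda^2U$ on factors $j$ and $j+1$.

Hence $D^d=P^d\otimes S^{r+d}U$. Here $P^d\subset\bigotimes_j\Lambda^{l_j}U$ consists of the tensors that are symmetric in factors $j,j+1$ whenever (1) holds. The conditions with $j\ge2$ do not depend on $d$.

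**Step 2: the differential.** The Koszul differential is $\sum_{i,j}(u_i\otimes x_j)\,\partial/\partial\theta_{ij}$. Let $y\in S_{\beta^d}V$ be a weight vector. The product $x_jy$ has weight $\beta^{d+1}$ only if $y$ has weight $\beta^d+\epsilon_1-\epsilon_j$. Since $\beta^d$ is the highest weight, this forces $j=1$ and $y\in\mathbb Cy_d$.

So the differential of $D^\bullet$ is the restriction of the ordinary Koszul map
$$\Lambda^{l_1}U\otimes S^{r+d}U\longrightarrow\Lambda^{l_1-1}U\otimes S^{r+d+1}U,$$
tensored with the identity on factors $2,\dots,n$.

**Step 3: the cohomology.** Put $k=\gamma-\beta$. The complex is zero unless $k_1\ge0$ and $k_2,\dots,k_n\in\{0,1,2\}$.

*Case $k_1\ge2$.* Condition (1) for $j=1$ would require both $d=0$ and $k_1-d=1$, so it never holds. Thus $D^\bullet$ is a fixed vector space tensored with the exact complex
$$0\to\Lambda^2U\otimes S^{r+k_1-2}U\to U\otimes S^{r+k_1-1}U\to S^{r+k_1}U\to0.$$

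In the two remaining cases $k$ is admissible. For each $t$, the indices $j$ with $\beta_j=t$ and $k_j=1$ form an interval, because $\beta$ and $\gamma$ are both weakly decreasing. Also $\Lambda^2U$ is a trivial $SL(U)$-module. Hence $P^0=S^hU\otimes X_k$, where $h=h(k)$.

*Case $k_1=0$.* Dominance gives $h=0$. The complex has the single term $D^0=S^rU\otimes X_k$.

*Case $k_1=1$.* Now $h\ge1$ and $P^1=S^{h-1}U\otimes X_k$. The complex is $X_k$ tensored with the polarization map
$$\pi:S^hU\otimes S^rU\longrightarrow S^{h-1}U\otimes S^{r+1}U.$$
Up to a nonzero scalar, $\pi$ is the raising operator of the $\mathfrak{sl}_2$ that mixes the two summands in $S^{r+h}(U\oplus U)$. It goes from weight $r-h$ to weight $r-h+2$. So it is surjective if $r-h\ge-1$ and injective if $r-h\le-1$. The Clebsch–Gordan formula then shows that:

* for $h\le r$, the kernel is $S^{r-h}U$;
* for $h=r+1$, the map is bijective;
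* for $h\ge r+2$, the cokernel is $S^{h-r-2}U$.

Finally, $D^0$ has exterior degree $|k|$ and $D^1$ has exterior degree $|k|-1$. Summing over $\gamma$ proves the theorem. ∎

*Proof of the Corollary.* An admissible $k$ with $h(k)\ge r+2$ exists exactly when $r+2\le n$ and $\beta_1=\dots=\beta_{r+2}$. For $n=4$ this gives the stated labels.

In all other cases every field has ghost number zero. The transferred differential and the higher homotopies of the action have nonzero ghost number, so they vanish. The component multiplet is then the kernel of $\mathcal D$ on $M_0$-valued superfields. Since $M_1=[r+1|a+1,b,c]$, this kernel is the stated space. ∎

**Example.** For $[0|0,s,0]$, the fields of ghost number zero are as follows. Terms with a negative label are omitted.

| $p$ | $K_{p,0}$ |
|---|---|
| 0 | $[0\vert 0,s,0]$ |
| 1 | $[1\vert 0,s-1,1]$ |
| 2 | $[2\vert 0,s-1,0]\oplus[0\vert 0,s-2,2]$ |
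| 3 | $[1\vert 0,s-2,1]$ |
| 4 | $[0\vert 0,s-2,0]$ |

The space $K_{p+1,1}$ is row $p$ with $s$ replaced by $s+1$. The twist is $\Omega^{0,\bullet}(S^sT)$. For $s=0,1$ this recovers the vector and Weyl multiplets of [HNSW], and larger $s$ gives their higher-spin analogues.

## 4. Twists and the proof of Theorem A

### 4.1 Conventions

The nonzero square-zero supercharges form one $G$-orbit. Let $Q$ be the point with $\lambda_{11}=1$ and all other coordinates zero, and let $\mathfrak m_Q\subset R$ be its ideal. The twist $A(N)^Q$ has differential
$$d_Q=\mathcal D-\rho(Q)=\delta+\xi^\mu\partial_\mu,$$
where
$$\delta=d_N+(\lambda-Q)\cdot\partial_\theta,\qquad \xi^\mu=v^\mu-\Gamma^\mu(\lambda+Q,\theta).$$
The sign in front of $\rho(Q)$ is immaterial, since $-Q$ is conjugate to $Q$. We have $\delta\xi^\mu=\Gamma^\mu(Q,Q)=0$.

Put $\ell_U=\mathbb Cu_1$, $\ell_V=\mathbb Cx_1$ and $V'=\langle x_2,x_3,x_4\rangle$, choosing the $x_j$ orthonormal for $\mathrm{Spin}(6)=SU(4)$. The complex structure defined by $Q$ is given by
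$$\Lambda^2V=\bar T^*\oplus T^*,\qquad \bar T^*=\ell_V\otimes V',\qquad T^*=\Lambda^2V'.$$
The index $\mu$ splits accordingly into three indices $\bar\jmath$ and three indices $j$. The forms $\Gamma^{\bar\jmath}(Q,\theta)$ are linearly independent, while $\Gamma^j(Q,\theta)=0$.

Let $L\subset G$ be the Levi subgroup preserving $\ell_U$, $\mathbb Cu_2$, $\ell_V$ and $V'$. Let $\chi$ be its character on $\ell_U\otimes\ell_V$. We twist the action of $L$ by multiplying it by $\chi^{-g}$ in ghost number $g$. The new action preserves $\mathfrak m_Q$, and $d_Q$ has weight $\chi^{-1}$.

Write $L=\mathbb C^\times\times\ker\chi$, where $t\in\mathbb C^\times\subset SL(U)$ acts on $u_1$ by $t^{-1}$. The $\mathbb C^\times$-weight is the cohomological grading of the twist. The group $\ker\chi\cong GL_3$ is the twisted rotation group.

An *equivalence* of twists is a chain of quasi-isomorphisms given by constant-coefficient differential operators with $L$-invariant symbols. A twist is *irreducible* if it is equivalent to $(\Omega^{0,\bullet}(\mathbb C^3)\otimes F',\bar\partial)$ for an irreducible $L$-module $F'$. Here the $d\bar z$ span $\bar T^*\otimes\chi^{-1}$.

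We need two elementary facts.

**(a)** An equivalence induces an isomorphism on the cohomology of constant sections. To see this, take the Koszul complex of the commuting operators $\partial_\mu$. This operation preserves quasi-isomorphisms. By the Poincaré lemma, its result is quasi-isomorphic to the complex of constant sections.

**(b)** Let $(B,\delta)$ be a bounded acyclic complex. Let $\delta+\varepsilon$ be a differential on $C^\infty(\mathbb R^6)\otimes B$, where $\varepsilon$ is odd and lowers degree. Then $\delta+\varepsilon$ is acyclic. Indeed, let $\mathsf h$ contract $B$. Then $[\varepsilon,\mathsf h]$ is nilpotent, so the null-homotopic map $[\delta+\varepsilon,\mathsf h]=1+[\varepsilon,\mathsf h]$ is invertible.

### 4.2 The twist and the fibre

Define the $L$-module
$$F(N)=H(N)/\mathfrak m_QH(N).$$
Each $H^i(N)$ is an equivariant $R/I$-module. It is therefore locally free on the orbit $\operatorname{Spec}(R/I)\setminus\{0\}$ and defines a homogeneous bundle on $Y$. Up to powers of $\chi$, the module $F(N)$ is the sum of the fibres of these bundles at $[Q]$. In particular, $F(N)=0$ exactly when $H(N)$ is finite-dimensional.

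Since $L$ is reductive, we can choose an equivariant, degree-preserving lift $\iota$ of $F(N)$ to cocycles in $N$.

**Lemma 2.** The map
$$\Lambda[\xi^{\bar1},\xi^{\bar2},\xi^{\bar3}]\otimes F(N)\longrightarrow(\Lambda[\theta]\otimes N,\delta),\qquad \xi^J\otimes y\mapsto\xi^J\iota(y),$$
is a quasi-isomorphism, where the source has zero differential.

*Proof.* Let $C'=R\otimes\Lambda[v^{\bar1},v^{\bar2},v^{\bar3}]\subset C$. This is the Koszul complex of the three minors $\lambda_{11}\lambda_{2j}-\lambda_{1j}\lambda_{21}$ with $j=2,3,4$. Near $Q$, these minors form a regular sequence generating $I$.

The localization of $H(N)$ at $\mathfrak m_Q$ is free over $(R/I)_{\mathfrak m_Q}$. By Nakayama's lemma, the map $C'\otimes F(N)\to N$ induced by $\iota$ is therefore a quasi-isomorphism after localizing at $\mathfrak m_Q$.

Tensor this map over $R$ with the Koszul complex of $\lambda-Q$. The resulting cohomology groups are killed by $\mathfrak m_Q$, so localization does not change them. Hence
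$$\Lambda[\theta]\otimes C'\otimes F(N)\to\Lambda[\theta]\otimes N$$
is a quasi-isomorphism.

The Koszul complex of $\lambda-Q$ resolves $R/\mathfrak m_Q$, and $C'$ is a finite free complex. So setting $\theta=0$ and $\lambda=Q$ gives a quasi-isomorphism $\Lambda[\theta]\otimes C'\to\Lambda[v^{\bar\jmath}]$. It sends $\xi^{\bar\jmath}$ to $v^{\bar\jmath}$, which proves the lemma. ∎

By Lemma 2 and (b), $A(N)^Q$ is acyclic whenever $H(N)$ is finite-dimensional. Applying this to mapping cones gives a third fact.

**(c)** A map of $C$-modules whose cone has finite-dimensional cohomology induces an equivalence of twists.

The next proposition proves, by an explicit map, the description of the twist proposed in [HNSW].

**Proposition 3.** For every finitely generated graded equivariant $R/I$-module $M$, the twist $A(M)^Q$ is equivalent to $(\Omega^{0,\bullet}(\mathbb C^3)\otimes F(M),\bar\partial)$.

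*Proof.* Consider the dg algebra $B=(\Lambda[\theta]\otimes R/I,\delta)$, in which $v^\mu=0$. By Lemma 2, the $\xi^{\bar\jmath}$ form a basis of $H^{-1}(B)$.

Evaluation at $\lambda=Q$ is a chain map $B\to(\Lambda[\theta],0)$ sending $\xi^\mu$ to $-2\Gamma^\mu(Q,\theta)$. It is therefore injective on $H^{-1}(B)$, and it kills each $\xi^j$. Thus $\xi^j=-\delta\eta^j$ for some $\eta^j\in\Lambda^2[\theta]\otimes R/I$.

By reductivity we may choose $\eta=\sum_j\eta^j\partial_j$ to be $L$-invariant. The operator $\eta$ is even and nilpotent, and $[\delta,\eta]=-\xi^j\partial_j$ commutes with it. Hence
$$d_Q\,e^{\eta}=e^{\eta}\,(\delta+\xi^{\bar\jmath}\partial_{\bar\jmath}).$$
It follows that
$$\Phi(f\,d\bar z^J\otimes y)=e^\eta\big(f\,\xi^J\iota(y)\big)$$
is an equivariant chain map from the Dolbeault complex to $A(M)^Q$. It is a constant-coefficient differential operator, and its part of order zero is the map of Lemma 2.

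For the purpose of applying (b), give $d\bar z$ degree $-1$. The order-zero part of the differential on the cone of $\Phi$ is acyclic, and all other terms lower degree. So the cone is acyclic. ∎

### 4.3 Proof of Theorem A

**(1)** The fibre of $M[r|a,b,c]$ is
$$\ell_U^{\,r}\otimes\ell_V^{\,a+b+c}\otimes S_{(b+c,c,0)}V',$$
of $\mathbb C^\times$-weight $-r$. From $T^*=\Lambda^2V'$ we get $\omega^{1/2}=\det V'=\ell_V^{-1}$ and $V'=T\otimes\omega^{1/2}$. On $\ker\chi$ we also have $\ell_U=\ell_V^{-1}$. Substitute these and apply Proposition 3.

**(2)** If $N'$ exists, the twist is irreducible by (c) and part (1).

Conversely, suppose the twist is equivalent to $\Omega^{0,\bullet}\otimes F'$ with $F'$ irreducible. By (a) and Lemma 2,
$$\Lambda(\bar T^*\otimes\chi^{-1})\otimes F(N)\cong\Lambda(\bar T^*\otimes\chi^{-1})\otimes F'$$
as $L$-modules. The representation ring of $L$ is a domain, so $F(N)\cong F'$. Hence exactly one $H^i(N)$ is infinite-dimensional, and its bundle $\mathcal E$ is irreducible.

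Let $N'=N_{\ge w}$ be the submodule of weights at least $w$. For large $w$, its only cohomology is
$$H^i(N)_{\ge w}=\bigoplus_{d\ge w}H^0(\mathcal E(d)).$$
By Lemma 1 this is a shifted Cartan module. Since $C$ lies in nonpositive degrees, the maps $N'\leftarrow\tau_{\le i}N'\to H^i(N')[-i]$ are quasi-isomorphisms of $C$-modules. Also $H(N/N')=H(N)_{<w}$ is finite-dimensional.

For the last assertion, filter a module with finite-dimensional cohomology by its truncations. Then filter each cohomology module by weight. The resulting pieces are finite sums of irreducible $G$-modules on which $\lambda$ and $v$ act by zero. These give free superfields.

**(3)** Suppose the twist is irreducible. The hypothesis and the proof of (2) show that $H(N)=H^i(N)$, so $N$ is quasi-isomorphic to its cohomology. The map $H^i(N)\to\Gamma_*(\mathcal E)$ has finite-dimensional kernel and is therefore injective. Now apply Lemma 1. The labels are those of the lowest graded piece, so they are unique. The converse follows from (1) and (c).

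**(4)** By truncation it suffices to treat an $R/I$-module $M$. Choose a Jordan–Hölder filtration of its homogeneous bundle. For large $w$, Serre vanishing turns this into a filtration of $M_{\ge w}$ whose quotients are shifted Cartan modules. The quotient $M/M_{\ge w}$ is finite-dimensional and was handled in (2). ∎

## 5. Proof of Theorem C

We use two published facts about finite-dimensional $\mathfrak{gl}(m|n)$-modules.

**(F1)** The composition factors of $\Delta(\kappa)$ are the $\mathcal L(\nu)$ with $\nu\subset\kappa$, each occurring once [Br; BS, Theorems 1.1 and 2.1].

**(F2)** For each $i\in\mathbb Z$ there is an exact translation functor $\Theta_i$ with the following property [Br; BS, §2, where it is called $F_i$]. Suppose $\nu$ has labels $\vee\wedge$ at $i,i+1$. Let $\nu'$ and $\nu''$ be obtained by replacing these labels with $\wedge\vee$ and $\circ\times$ respectively. Then
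$$\Theta_i\Delta(\nu)\cong\Theta_i\Delta(\nu')\cong\Delta(\nu''),\qquad \Theta_i\mathcal L(\nu)\cong\mathcal L(\nu'').$$

Write $M=M(\alpha,\beta)$. By our normalization, $\kappa_q$ has label $\vee$ at $i_q$ and label $\wedge$ at all larger integers. The weight $\kappa_{q+1}$ arises by interchanging the labels at $i_q$ and $i_q+1$. In particular $\kappa_q\subset\kappa_{q+1}$.

**Step 1: the Koszul complex is a complex of Kac modules.** Under contraction, $\Lambda(U\otimes V)$ is a free $\Lambda\mathfrak g_{-1}$-module generated by its top power. Thus
$$\det(U\otimes V)^{-1}\otimes\Lambda(U\otimes V)\otimes M_q\cong\Lambda\mathfrak g_{-1}\otimes M_q=\Delta(\kappa_q).$$
Multiply the Koszul differential by $(-1)^p$ on $\Lambda^p$. This does not change kernels or images. We obtain maps
$$\partial^q:\Delta(\kappa_q)\to\Delta(\kappa_{q+1})$$
that commute with $\mathfrak g_{-1}\oplus\mathfrak g_0$.

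The restriction $M_q\to\mathfrak g_{-1}\otimes M_{q+1}$ of $\partial^q$ is adjoint to multiplication, so it is nonzero. By Pieri's rule and the action of the centre of $\mathfrak g_0$, its image $Z$ is the only $\mathfrak g_0$-submodule of $\Delta(\kappa_{q+1})$ isomorphic to $M_q$.

Let $J$ be the maximal proper submodule of $\Delta(\kappa_{q+1})$. By (F1), $J$ has $\mathcal L(\kappa_q)$ as a composition factor. It therefore contains a copy of $M_q$, which must be $Z$. Consequently
$$\mathfrak g_1Z\subset J\cap(\Lambda^0\mathfrak g_{-1}\otimes M_{q+1})=0.$$
By the universal property of the induced module $\Delta(\kappa_q)$, the map $\partial^q$ is $\mathfrak g$-linear. So $\mathfrak g$ acts on the cohomology.

**Step 2: the images.** Let $\mathcal J_q$ be the set of $\nu\subset\kappa_q$ with labels $\vee\wedge$ at $i_q,i_q+1$. We claim that the composition factors of $\operatorname{im}\partial^q$ are exactly the $\mathcal L(\nu)$ with $\nu\in\mathcal J_q$.

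If $\mathcal L(\nu)$ occurs in the image, then $\nu\subset\kappa_q$ and $\nu\subset\kappa_{q+1}$. The set $\{i_q,i_q+1\}$ on which these two weights differ is then a union of cups of $\nu$. So it is a cup, and $\nu\in\mathcal J_q$.

For the converse, put $\Theta=\Theta_{i_q}$. The image of $\partial^q$ has $\mathcal L(\kappa_q)$ as a quotient, and $\Theta\mathcal L(\kappa_q)\neq0$. By exactness, $\Theta\partial^q\ne0$.

By (F2), the source and target of $\Theta\partial^q$ are isomorphic to the same Kac module. Its endomorphisms are scalars, so $\Theta\partial^q$ is an isomorphism. Hence $\Theta(\ker\partial^q)=0$.

By (F2) again, $\Theta\mathcal L(\nu)\ne0$ for all $\nu\in\mathcal J_q$. None of these factors can occur in the kernel, so all of them occur in the image. This proves the claim.

**Step 3: the cohomology.** Put $\mathcal J_{-1}=\varnothing$. By (F1) and Step 2, the cohomology at $\Delta(\kappa_q)$ is multiplicity-free, with factors indexed by
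$$\{\nu:\nu\subset\kappa_q\}\setminus(\mathcal J_q\cup\mathcal J_{q-1}).$$

Let $\nu\subset\kappa_q$. Then $\nu$ has no $\vee$ to the right of $i_q$. Otherwise both ends of its cup would lie to the right of $i_q$, and $\kappa_q$ would have a $\vee$ there. So $\nu\in\mathcal J_q$ exactly when $\nu$ has label $\vee$ at $i_q$. The only other possible label at $i_q$ is $\wedge$.

For $q\ge1$, we have $\nu\in\mathcal J_{q-1}$ exactly when $\nu$ has labels $\vee\wedge$ at $i_q-1,i_q$. Its label at $i_q-1$ is either $\vee$ or $\wedge$, because $\kappa_q$ has $\wedge$ there. Removing $\mathcal J_q$ and $\mathcal J_{q-1}$ therefore leaves exactly the weights in the theorem. ∎

## 6. Reducible bundles

Theorem A(4) builds every multiplet from the ones classified here and free superfields, but it does not list the extensions. That problem is wild, already for multiplets of vector bundles. The proof uses the quiver description of homogeneous bundles due to Bondal–Kapranov and Hille [Hi].

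**Proposition 4.** The category of homogeneous bundles on $\mathbb P^1\times\mathbb P^3$ contains the representations of a wild quiver as a full subcategory.

*Proof.* Homogeneous bundles are representations of the parabolic subgroup $L\ltimes\exp\mathfrak n$. The nilradical $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_3$ is abelian, with irreducible summands of dimensions one and three.

Choose an irreducible $L$-module $F_0$ whose $GL_3$-highest weight is strictly decreasing. Put $F_1=\mathfrak n_1\otimes F_0$. By Pieri's rule, $\mathfrak n_3\otimes F_0=F_2\oplus F_3\oplus F_4$ with distinct irreducible summands. Put $F_5=\mathfrak n_1^*\otimes F_2$. Comparing central characters shows that all six modules are distinct.

Consider the quiver with arrows $0\to1$, $0\to2$, $0\to3$, $0\to4$ and $5\to2$. A representation $(E_i)$ of it defines an $L$-equivariant action of $\mathfrak n$ on $\bigoplus_iE_i\otimes F_i$, in which any product of two elements of $\mathfrak n$ acts by zero. By Schur's lemma this functor is fully faithful. The quiver is connected and properly contains $\widetilde D_4$, so it is wild. ∎

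## References

* [AW] K. Akin, J. Weyman, *Minimal free resolutions of determinantal ideals and irreducible representations of the Lie superalgebra gl(m|n)*, J. Algebra 197 (1997).
* [Br] J. Brundan, *Kazhdan–Lusztig polynomials and character formulae for the Lie superalgebra gl(m|n)*, J. Amer. Math. Soc. 16 (2003), 185–231.
* [BS] J. Brundan, C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup*, J. Eur. Math. Soc. 14 (2012); arXiv:0907.2543.
* [EHS] C. Elliott, F. Hahner, I. Saberi, *The derived pure spinor formalism as an equivalence of categories*, SIGMA 19 (2023), 022; arXiv:2205.14133.
* [Hi] L. Hille, *Homogeneous vector bundles and Koszul algebras*, Math. Nachr. 191 (1998).
* [HNSW] F. Hahner, S. Noja, I. Saberi, J. Walcher, *Six-dimensional supermultiplets from bundles on projective spaces*, arXiv:2206.08388.
* [HRSW] F. Hahner, S. Raghavendran, I. Saberi, B. R. Williams, *Local superconformal algebras*, arXiv:2410.08176.
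* [Hu] H. Huang, *Syzygies of determinantal thickenings*, arXiv:2008.02690.
* [La] A. Lascoux, *Syzygies des variétés déterminantales*, Adv. Math. 30 (1978).
* [Ne] I. V. Netay, *Syzygy algebras for the Segre embeddings*, arXiv:1108.3733.
* [PRV] K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, *Representations of complex semi-simple Lie groups and Lie algebras*, Ann. of Math. 85 (1967), 383–429.
* [RR] V. Reiner, J. Roberts, *Minimal resolutions and the homology of matching and chessboard complexes*, J. Algebraic Combin. 11 (2000), 135–154.
* [RW] C. Raicu, J. Weyman, *Syzygies of determinantal thickenings and representations of the general linear Lie superalgebra*, arXiv:1808.05649.
* [SW] I. Saberi, B. R. Williams, *Twisting pure spinor superfields, with applications to supergravity*, arXiv:2106.15639.
* [We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
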